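\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BK{\mathbb K}
\def\BW{\mathbb W}
\def\cL{\mathcal L}
\def\cK{\mathcal K}
\def\la{\langle}
\def\ra{\rangle}
\def\Ass{\operatorname{Ass}}
\def\gr{\operatorname{gr}}
\def\ini{\operatorname{in}}

\title{Deciding mixing and ergodicity\\ for algebraic actions of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix over the integral group ring of a countable group defines, by
duality, an action by automorphisms of a compact abelian group. Lind and
Schmidt asked whether mixing and ergodicity of such an action can be decided
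when the acting group is the discrete Heisenberg group. We show that both
properties are decidable for every finitely generated nilpotent group. Our
algorithm computes finitely many subgroups which control the stabilizers of
all nonzero vectors in the dual module. It treats the matrix as a system of
recurrences and eliminates down to subalgebras, as is done for $q$-holonomic
sequences. In contrast, ergodicity of a prescribed group element is
undecidable in nilpotency class three. For principal actions of the
Heisenberg group we give an explicit criterion for mixing in terms of the
Newton polygon.
\end{abstract}

\section{Introduction}

An \emph{algebraic action} of a countably infinite group~$N$ is an action by
continuous automorphisms of a compact abelian group. By Pontryagin duality,
such actions correspond to left modules over the group ring~$\BZ N$. In
particular, a matrix $F\in(\BZ N)^{k\times l}$ defines the module
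\begin{equation}\label{eq.module}
  M=(\BZ N)^l/I,\qquad I=(\BZ N)^kF,
\end{equation}
and hence an action~$\alpha_F$, which is called \emph{principal} if $k=l=1$.
The action preserves Haar measure, and by \cite[Lem.~1.2, Thm.~1.6]{Sch}
\begin{equation}\label{eq.crit}
\begin{split}
  \alpha_F\text{ is ergodic} &\iff
    \text{every nonzero $m\in M$ has a stabilizer of infinite index},\\
  \alpha_F\text{ is mixing} &\iff
    \text{every nonzero $m\in M$ has a finite stabilizer}.
\end{split}
\end{equation}
For $N=\BZ^d$ both conditions can be read off from the associated primes
of~$M$; the book~\cite{Sch} is the standard account of this theory.

The first genuinely noncommutative case is the \emph{Heisenberg group}
\[
  \Gamma=\la x,y,q \mid yx=qxy,\ q\text{ central}\ra .
\]
Einsiedler and Rindler~\cite{ER} characterized ergodicity of its algebraic
actions by associated two-sided primes, which leaves the task of computing
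those primes. Hayes proved that principal actions of~$\Gamma$ are always
ergodic, and he gave sufficient conditions for them to be mixing; see
\cite[Thm.~3.2, Prop.~4.3]{LS} and also~\cite{LPS}. In their survey, Lind and
Schmidt ask for a finite algorithm that decides whether $\alpha_F$ is ergodic
\cite[Problem~3.5]{LS}, and for one that decides whether it is mixing
\cite[Problem~4.5]{LS}. To our knowledge both questions have remained open,
the second one even for principal actions.

In this article we answer both questions affirmatively, and we do so for all
finitely generated nilpotent groups (Theorem~\ref{thm.main} and
Corollary~\ref{cor.main}). The difficulty is that neither the vector~$m$ nor
the group element fixing it is bounded a priori. One cannot even test group
elements one at a time: by Theorem~\ref{thm.undec}, it is undecidable whether
a given element fixes a nonzero vector.

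A related elimination appears in the work of Garoufalidis and Koutschan~\cite{GK} on
twisting $q$-holonomic sequences. The ring $\BZ\Gamma$ is an integral form of
the algebra of $q$-difference operators, with $x$ acting as multiplication
by~$q^n$ and $y$ as the shift. To twist a recurrence by a root of unity, they
compute the intersection of a left ideal with a subalgebra on which the twist
is harmless. This is a finite problem because the subalgebra has finite index.
We eliminate down to subgroups of \emph{infinite} index, where the
module no longer stays finitely generated. It turns out to be built from a
finitely generated window and from twists of two fixed modules. A subgroup with
infinitely many conjugates is associated with only finitely many of these
twists, provided that the direction of elimination is chosen well. This bounds
the window, and Newton polytopes tell us where to look for such subgroups.

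Several further ingredients have a history. Filtrations by leading
coefficients go back to Hall~\cite{Ha2} and were made effective in~\cite{BCM}.
Their dependence on a direction is the subject of the geometric invariants of
Bieri and Strebel~\cite{BS} and of Brookes and Groves~\cite{BG}. The reduction
of modules over nilpotent groups to subgroups was studied by Brookes and
Brown~\cite{BB}. Finally, our bound on the window is a relative of the
classical degree bounds for polynomial solutions of $q$-difference equations,
see~\cite{APP}. This last connection is most visible in
Section~\ref{sec.heis}, where principal actions of~$\Gamma$ are worked out.

\section{Mixing and Ergodicity Are Decidable}

\subsection{Operator Notation and Left Modules}

Throughout, $N$ is a finitely generated nilpotent group, given by a polycyclic
presentation, and $M$ is given as in~\eqref{eq.module}. We write $M^C$ for the
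set of vectors fixed by a subgroup~$C$. The following standard facts will be
used freely~\cite{Seg}. Every subgroup of~$N$ is finitely generated and
subnormal. The elements of finite order form a finite normal subgroup~$T$, and
roots are unique in~$N/T$. A subgroup of infinite index lies in the kernel of
an epimorphism $N\to\BZ$. Moreover, $\BZ N$ is Noetherian~\cite{Ha1}.

We rely on the following known algorithms, all of which are uniform in the
group.
\begin{itemize}
\item[(A1)] For a finitely generated submodule of a finitely presented
$\BZ N$-module, one can decide membership and compute a
presentation~\cite{BCM}. Hence kernels and intersections are computable.
\item[(A2)] One can compute presentations of subgroups and quotients of~$N$,
kernels, centralizers, normalizers, indices, and~$T$. One can decide whether
two subgroups are conjugate and, if so, find a conjugating
element~\cite{BCRS,MMO}.
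\item[(A3)] If $Z$ is a finitely generated abelian group, one can compute the
associated primes of an ideal of~$\BZ Z$~\cite{GTZ}. For a prime~$P$, one can
compute the subgroup $D_P=\{z\in Z\mid z-1\in P\}$, since the multiplicative
relations among given units of a finitely generated commutative ring are
computable~\cite{Nos,BCR}.
\item[(A4)] If $N_0\le N$ has finite index, one can present $M$ as a
$\BZ N_0$-module. To do so, multiply the rows of~$F$ by coset representatives
and compare coefficients with respect to those representatives. This is the
restriction of scalars that underlies \cite[Thm.~1]{GK}.
\end{itemize}

Let $H$ be normal in~$N$, let $g\in N$, and let $Q$ be a $\BZ H$-module. The
\emph{twist}~$gQ$ consists of the symbols $gw$ with $w\in Q$, where
$h(gw)=g\,(g^{-1}hg\,w)$. For example, if $N=\Gamma$ and $H=\la x,q\ra$, then
twisting by~$y^k$ performs the substitution $x\to q^kx$ in the relations
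of~$Q$.

An epimorphism $\chi\colon N\to\BZ$ grades the free module $(\BZ N)^l$. Put
$H=\ker\chi$, choose $t\in N$ with $\chi(t)=1$, and let
\[
  V_{[a,b]}=\bigoplus_{a\le k\le b}t^k(\BZ H)^l .
\]
The image $M_{[a,b]}$ of $V_{[a,b]}$ in~$M$ is a $\BZ H$-module, which we call
a \emph{window}. Let $\ini_\chi(f)$ denote the component of highest degree of
a nonzero $f\in(\BZ N)^l$, and let $\ini_\chi(I)$ be the submodule generated by
these components for $f\in I$. Then
\[
  \gr_\chi M:=(\BZ N)^l/\ini_\chi(I)
  =\bigoplus_{k\in\BZ}M_{[-\infty,k]}/M_{[-\infty,k-1]}
  =\bigoplus_{k\in\BZ}t^kQ^+ ,
\]
where $Q^+$ is the part of degree zero. In the same way,
$\gr_{-\chi}M=\bigoplus_kt^kQ^-$.

\subsection{Associated Subgroups}

We say that a subgroup $C\le N$ is \emph{associated} with a $\BZ N$-module~$M$
if it fixes a vector $m\neq0$ such that no strictly larger subgroup fixes a
nonzero vector of~$\BZ Nm$. Such a vector is called a \emph{witness}, and the
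set of associated subgroups is denoted by $\Ass_N(M)$. In this subsection $M$
need not be finitely generated.

\begin{lemma}\label{lem.hered}
If $C$ fixes $m\in M$, then every nonzero subquotient of $\BZ Nm$ contains a
nonzero vector fixed by~$C$.
\end{lemma}
\begin{proof}
We use induction on the length of a subnormal series from $C$ to~$N$, the case
$C=N$ being clear. Let $H$ be the term preceding~$N$, so that the claim holds
for the $\BZ H$-module $\BZ Hm$. The module $\BZ Nm$ is the sum of the
$\BZ H$-modules $g\,\BZ Hm$ with $g\in N$. Let $E$ be a nonzero subquotient of
$\BZ Nm$, and let $E_0$ be a nonzero cyclic $\BZ H$-submodule of~$E$. Then
$E_0$ is a subquotient of a finite partial sum. Hence it has a finite
filtration in which each factor is a subquotient of a single $g\,\BZ Hm$. The
first nonzero term of this filtration contains a vector $w\ne0$ fixed by some
$gCg^{-1}$, and $g^{-1}w\in E$ is fixed by~$C$.
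\end{proof}

\begin{lemma}\label{lem.ass}
Associated subgroups have the following properties.
\begin{itemize}
\item[(a)] The set $\Ass_N(M)$ is closed under conjugation. Every subgroup that
fixes a nonzero vector is contained in one of its members.
\item[(b)] If $C\in\Ass_N(M)$ and $C\le H\le N$, then $C\in\Ass_H(M)$.
\item[(c)] If $M$ is the union of submodules $0=M_0\subset M_1\subset\cdots$,
then $\Ass_N(M)\subset\bigcup_i\Ass_N(M_{i+1}/M_i)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $m$ is a witness for~$C$, then $gm$ is a witness for $gCg^{-1}$. A subgroup
that is maximal among those fixing a nonzero vector is associated, so (a)
follows from the ascending chain condition. For~(b), a witness over~$N$ is also
a witness over~$H$.

For~(c), let $m$ be a witness for~$C$, and let $i$ be minimal such that
$S=\BZ Nm\cap M_{i+1}$ is nonzero. Then $S$ embeds into $M_{i+1}/M_i$. By
Lemma~\ref{lem.hered} it contains a nonzero vector fixed by~$C$. This vector is
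again a witness, because $S\subset\BZ Nm$.
\end{proof}

Subgroups with finitely many conjugates will be detected through the center.

\begin{lemma}\label{lem.center}
An infinite subgroup $C\le N$ whose normalizer has finite index contains a
nontrivial central element of~$N$.
\end{lemma}
\begin{proof}
Choose $c\in C$ of infinite order in the lowest possible term $Z_i$ of the
upper central series of~$N$. If $g$ normalizes~$C$, then
$[c,g]\in C\cap Z_{i-1}$ has finite order. So in $N/T$ the element~$c$ commutes
with a subgroup of finite index, and by uniqueness of roots it is central
there. Thus conjugation by~$c$ belongs to the group of automorphisms of~$N$
that induce the identity on~$N/T$. This group is finite, since $N$ is finitely
generated and $T$ is finite. Hence a positive power of~$c$ is central.
\end{proof}

\subsection{Elimination and Newton Polytopes}

The next lemma replaces (A4) when the subgroup has infinite index. The
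relations in a window are found by saturating an ansatz of fixed width, in the
manner of~\cite{BCM}.

\begin{lemma}\label{lem.window}
Given an epimorphism $\chi\colon N\to\BZ$ with kernel~$H$, one can compute an
integer $d\ge1$ and presentations over~$\BZ H$ of $Q^+$, of~$Q^-$, and of any
finite window $M_{[a,b]}$ with $b-a\ge d$. For each such window, $M$ is the
union of an increasing chain of $\BZ H$-modules that starts with $M_{[a,b]}$
and whose factors are
\[
  t^kQ^+\quad(k>b)\qquad\text{and}\qquad t^kQ^-\quad(k<a).
\]
Consequently,
\begin{equation}\label{eq.ass}
  \Ass_H(M)\subset\Ass_H(M_{[a,b]})
  \cup\bigcup_{k>b}t^k\Ass_H(Q^+)t^{-k}
  \cup\bigcup_{k<a}t^k\Ass_H(Q^-)t^{-k}.
\end{equation}
\end{lemma}
\begin{proof}
After multiplication by powers of~$t$, the rows of~$F$ lie in $V_{[0,d]}$ for
some $d\ge1$. Let $J_0$ be their span over~$\BZ H$ and put
\[
  J_{i+1}=J_i+t\,\big(J_i\cap V_{[0,d-1]}\big)+t^{-1}\big(J_i\cap V_{[1,d]}\big).
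\]
These are $\BZ H$-submodules of $I\cap V_{[0,d]}$. The chain stabilizes because
$\BZ H$ is Noetherian, and its limit~$J$ is computable by~(A1). Clearly
$I=\sum_kt^kJ$. We claim that
\begin{equation}\label{eq.elim}
  I\cap V_{[a,b]}=\sum_{k=a}^{b-d}t^kJ\qquad\text{whenever } b-a\ge d .
\end{equation}
Write an element~$f$ of the left-hand side as a finite sum $\sum_kt^kf_k$ with
$f_k\in J$. Suppose that the largest index~$k$ exceeds $b-d$. The component
of~$f$ in degree $k+d$ vanishes, and only $f_k$ contributes to it. Hence
$f_k\in V_{[0,d-1]}$ and $t^kf_k\in t^{k-1}J$. Repeating this step, we lower the
largest index to at most $b-d$. Symmetrically, we then raise the smallest index
to at least~$a$, which creates no index above $b-d$. This
proves~\eqref{eq.elim} and gives the presentation of the window.

By~\eqref{eq.elim}, the components in degree~$b$ of the elements of
$I\cap V_{[a,b]}$ are those of the elements of $t^{b-d}J$. They do not depend
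on~$a$, so they are the same for $a=-\infty$. This yields a presentation
of~$Q^+$ and shows that $M_{[a,b+1]}/M_{[a,b]}\cong t^{b+1}Q^+$. Likewise we
obtain a presentation of~$Q^-$, and $M_{[a-1,b]}/M_{[a,b]}\cong t^{a-1}Q^-$.
The chain is built by extending the window alternately to the right and to the
left. Finally, \eqref{eq.ass} follows from Lemma~\ref{lem.ass}(c), since
twisting by~$t^k$ conjugates the associated subgroups by~$t^k$.
\end{proof}

\begin{lemma}\label{lem.primes}
Given a central subgroup $Z\le N$, one can compute a finite set of primes
of~$\BZ Z$ that contains all associated primes of~$M$ as a $\BZ Z$-module.
\end{lemma}
\begin{proof}
If $Z$ has finite index, present $M$ over~$\BZ Z$ by~(A4), filter it by cyclic
modules, and apply (A3) to their annihilators. Otherwise choose an
epimorphism~$\chi$ that vanishes on~$Z$. Twisting does not change the action
of~$Z$. By Lemma~\ref{lem.window}, every associated prime of~$M$ is therefore
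associated with $M_{[0,d]}$, $Q^+$ or~$Q^-$. These are finitely presented
modules for $\ker\chi$, and we conclude by induction on the Hirsch length.
\end{proof}

There are in general infinitely many directions~$\chi$. We now single out
finitely many of them. For a principal module over~$\BZ\Gamma$, the relevant
ones are the normals to the sides of the Newton polygon.

\begin{lemma}\label{lem.newton}
One can compute a finite set~$X$ of epimorphisms $N\to\BZ$ with the following
property. If $\psi\colon N\to\BZ$ is any epimorphism and $C\le N$ fixes a
nonzero vector of $\gr_\psi M$, then $C\le\ker\chi$ for some $\chi\in X$.
\end{lemma}
\begin{proof}
Let $N_1$ be the intersection of the kernels of all homomorphisms $N\to\BZ$.
Then $N/N_1\cong\BZ^n$; let $y_1,\dots,y_n\in N$ lift a basis, and put
$R=\BZ N_1$. We first compute a finite set $U\subset I$ such that
\begin{equation}\label{eq.univ}
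  \ini_\psi(I)\text{ is generated by }\ini_\psi(U)\text{ for every }\psi .
\end{equation}
This is done by Weispfenning's construction of universal Gr\"obner
bases~\cite{Wei}.

Let $s$ be a central variable, and let $B\subset(\BZ N)[s]$ be the ring
generated by $R$ and $s,sy_1,\dots,sy_n$. It is a skew polynomial ring over~$R$
whose variables normalize~$R$ and commute up to units of~$R$. Its monomials are
the $s^ky^e$ with $e\in\BN^n$ and $e_1+\dots+e_n\le k$. Multiply the rows
of~$F$ on the left by suitable monomials so that they lie in~$B^l$, and let
$\hat I$ be the submodule they generate. It is graded by the power of~$s$, and
every $f\in I$ has a multiple $s^ky^ef$ in~$\hat I$.

A translation-invariant total order $\prec$ on~$\BZ^n$ gives a monomial order
on~$B$, which compares first $k$ and then~$e$. On $B^l$ we compare monomials
before positions. Buchberger's algorithm applies to submodules of~$B^l$ and
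terminates, because $R$ is Noetherian and membership and syzygies over~$R$ are
computable by~(A1); see~\cite{FGL}. It returns homogeneous elements
of~$\hat I$ such that every homogeneous $f\in\hat I$ is a sum of terms
$r\mu g$ of the following kind: $r\in R$, $\mu$~is a monomial, $g$ is one of
the returned elements, and the leading monomial of $\mu g$ is at most that
of~$f$. If $\prec$ refines~$\psi$, then no $\mu g$ has larger $\psi$-degree
than~$f$. Hence $\ini_\psi(f)$ is a combination of the $\ini_\psi(g)$.

Now run the algorithm without fixing~$\prec$. Whenever two exponents have to be
compared, follow each answer that is compatible with the earlier ones;
compatibility with some order is a question of linear programming. By
compactness, all answers along an infinite branch would be realized by a single
order, for which the algorithm would not terminate. So the tree of computations
is finite, by K\"onig's lemma. Let $U$ be the union of all its outputs, with
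$s$ set to~$1$. Every $\psi$ is refined by some order, and \eqref{eq.univ}
follows.

Let $\Delta\subset\BZ^n$ be the finite set of differences of exponents that
occur in a common element of~$U$. For each subset of~$\Delta$ that does not
span~$\BQ^n$, choose one epimorphism $N\to\BZ$ vanishing on it, and let $X$
consist of these choices. Given~$\psi$, take the $\chi\in X$ that was chosen
for $\{\delta\in\Delta\mid\psi(\delta)=0\}$. All elements of $\ini_\psi(U)$ are
homogeneous with respect to~$\chi$, so $\gr_\psi M$ is graded by~$\chi$. An
element~$c$ with $\chi(c)\neq0$ shifts this grading and therefore fixes no
nonzero vector.
\end{proof}

\subsection{Main Theorems}

\begin{theorem}\label{thm.main}
Let $N$ be a finitely generated nilpotent group and $M$ a finitely presented
$\BZ N$-module. From presentations of $N$ and~$M$ one can compute a finite set
$\cL(N,M)$ of subgroups of~$N$ such that
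\begin{itemize}
\item[(i)] every member of $\cL(N,M)$ fixes a nonzero vector of~$M$, and
\item[(ii)] every member of $\Ass_N(M)$ is conjugate to a member of $\cL(N,M)$.
\end{itemize}
In particular, a subgroup fixes a nonzero vector if and only if it is conjugate
to a subgroup of a member of $\cL(N,M)$.
\end{theorem}
\begin{proof}
The last sentence follows from (i), (ii) and Lemma~\ref{lem.ass}(a). We
construct $\cL(N,M)$ by induction on the pair consisting of the Hirsch length
of~$N$ and the order of~$T$, ordered lexicographically. Thus the theorem is
available for subgroups of infinite index and for proper quotients of~$N$. We
distinguish three types of associated subgroups. For each type we compute a
finite set that satisfies~(i) and contains a conjugate of every associated
subgroup of that type; $\cL(N,M)$ is the union of the three sets.

\smallskip
\emph{Type 1: $C$ is finite.} The centralizer $N_0$ of~$T$ has finite index.
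For $C\le T$, the set $M^C$ is the kernel of the $\BZ N_0$-linear map
$m\mapsto((c-1)m)_{c\in C}$, so it is computable by (A4) and~(A1). We output
all $C\le T$ with $M^C\ne0$.

\smallskip
\emph{Type 2: $C$ is infinite and its normalizer has finite index.} Let $Z$ be
the center of~$N$. For each prime~$P$ provided by Lemma~\ref{lem.primes} with
$D_P\neq1$, compute the $\BZ[N/D_P]$-module $M^{D_P}$ by (A3) and~(A1). We
output the preimages in~$N$ of the members of $\cL(N/D_P,M^{D_P})$. They
satisfy~(i).

Let $C$ be an associated subgroup of this type with witness~$m$. Put
$S=\BZ Nm$ and $D=C\cap Z$. Then $D$ acts trivially on~$S$, and $D\ne1$ by
Lemma~\ref{lem.center}. Let $P$ be an associated prime of~$S$ over~$\BZ Z$; it
is one of the primes considered above, and $D\le D_P$. The set $S^{D_P}$ is a
nonzero $\BZ N$-submodule of~$S$. By Lemma~\ref{lem.hered} it contains a
nonzero vector fixed by~$C$, and hence by~$CD_P$. Since $m$ is a witness, this
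forces $D_P\le C$, so $D_P=D$. Now $m$ is a witness for $C/D$ in~$M^D$, and
therefore a conjugate of~$C$ has been output.

\smallskip
\emph{Type 3: the normalizer of~$C$ has infinite index.} We first show that
such an associated subgroup lies in $\ker\chi$ for some~$\chi$ in the set~$X$
of Lemma~\ref{lem.newton}. Choose an epimorphism $\psi\colon N\to\BZ$ that
vanishes on the normalizer of~$C$, and use the notation of
Lemma~\ref{lem.window} for~$\psi$. The groups $t^jCt^{-j}$ with $j\in\BZ$
belong to $\Ass_H(M)$ by Lemma~\ref{lem.ass}(a,b). No two of them are conjugate
in~$H$, by the choice of~$\psi$. By induction, $\Ass_H(M_{[0,d]})$ consists of
finitely many conjugacy classes. So \eqref{eq.ass} shows that a conjugate
of~$C$ fixes a nonzero vector of $Q^+\subset\gr_\psi M$ or of
$Q^-\subset\gr_{-\psi}M$. Lemma~\ref{lem.newton} now gives the claim.

Next we compute a finite set~$\cK$ of candidates. For each $\chi\in X$, apply
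Lemma~\ref{lem.window} to~$\chi$ and include in~$\cK$ the members of
\[
  \cL(\ker\chi,M_{[0,d]}),\qquad \cL(\ker\chi,Q^+),\qquad \cL(\ker\chi,Q^-).
\]
By the claim, Lemma~\ref{lem.ass}(b) and~\eqref{eq.ass}, every associated
subgroup of Type~3 is conjugate in~$N$ to a member of~$\cK$. However, a
candidate need not fix any nonzero vector of~$M$, so a second elimination is
required.

For each $C\in\cK$ whose normalizer has infinite index, choose an
epimorphism~$\psi$ vanishing on that normalizer, and let $H$, $t$, $d$
and~$Q^\pm$ refer to~$\psi$. For each $C'\in\cL(H,Q^+)\cup\cL(H,Q^-)$, decide
by~(A2) whether $gC'g^{-1}=C$ for some $g\in N$. If so, record the
integer~$\psi(g)$. It does not depend on the choice of~$g$, because two choices
differ by an element that normalizes~$C$. Take a finite interval $[a,b]$ that
contains $[0,d]$ and all recorded integers. We output the members of
$\cL(H,M_{[a,b]})$, which satisfy~(i) since $M_{[a,b]}\subset M$.

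Suppose that this candidate~$C$ belongs to $\Ass_N(M)$, and hence to
$\Ass_H(M)$. If $C$ lies in $t^k\Ass_H(Q^\pm)t^{-k}$, then
$C=(t^kh)C'(t^kh)^{-1}$ for some $h\in H$ and one of the groups~$C'$ above. In
that case $k$ was recorded, so $a\le k\le b$. It follows from~\eqref{eq.ass}
that $C\in\Ass_H(M_{[a,b]})$, and therefore a conjugate of~$C$ has been output.
\end{proof}

Together with~\eqref{eq.crit}, the theorem has the following consequence. The
case $N=\Gamma$ answers the two questions of Lind and Schmidt.

\begin{corollary}\label{cor.main}
Let $N$ be an infinite finitely generated nilpotent group and let
$F\in(\BZ N)^{k\times l}$. The action $\alpha_F$ is mixing if and only if all
members of $\cL(N,M)$ are finite, and it is ergodic if and only if they all
have infinite index. Both properties are decidable, uniformly in $N$ and~$F$.
\end{corollary}

The conditions in~\eqref{eq.crit} are unchanged by passing to a subgroup of
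finite index. By~(A4), decidability therefore extends to finitely generated
virtually nilpotent groups. We do not know whether mixing is decidable for all
polycyclic groups; already Lemma~\ref{lem.hered} uses that subgroups are
subnormal.

It is tempting to replace the second elimination by a general test for
$M^C\neq0$. A short reduction from Hilbert's tenth problem shows that no such
test exists.

\begin{theorem}\label{thm.undec}
There are a finitely generated nilpotent group~$N$ of class three and a cyclic
$\BZ N$-module~$M$ for which it is undecidable whether a given $\gamma\in N$
fixes a nonzero vector of~$M$. It is also undecidable whether $\gamma$ acts
ergodically on the dual of~$M$.
\end{theorem}
\begin{proof}
By Matiyasevich's theorem there is a Diophantine equation with one parameter
whose solvability in integers is undecidable~\cite{Mat}. Introduce new unknowns
for products. This gives fixed $n$ and~$r$ such that the existence of an
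integer zero is undecidable for the elements of the additive group~$A$ of maps
$\BZ^n\to\BZ^r$ defined by integer polynomials of degree at most two.

Let $\gamma\in A$ act on $\Omega=\BZ^n\times\BZ^r$ by
$(p,w)\mapsto(p,w+\gamma(p))$, and let $\BZ^n$ act by translating~$p$. These
permutations generate a transitive group $N=A\rtimes\BZ^n$. It is nilpotent of
class three, because taking a commutator with a translation lowers the degree.
Put $M=\BZ\Omega$. If $\gamma(p)=0$, then $\gamma$ fixes the basis vector
$(p,0)$. If $\gamma$ has no zero, then all its orbits in~$\Omega$ are infinite,
and so no positive power of~$\gamma$ fixes a nonzero vector of~$M$. Both
assertions follow, the second by~\eqref{eq.crit} for a single automorphism.
\end{proof}

\subsection{Algorithms}

The recursion in the proof of Theorem~\ref{thm.main} is summarized below. We
make no claim about its complexity, and it has not been implemented.

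\medskip
\noindent\textsc{Algorithm 1.}
\vskip 1mm\hrule\vskip 1mm
\noindent\textbf{Input:} a finitely generated nilpotent group $N$ and a
finitely presented $\BZ N$-module $M$\\
\textbf{Output:} a finite set $\cL(N,M)$ as in Theorem~\ref{thm.main}
\vskip 1mm\hrule
\begin{tabbing}
\quad\=\quad\=\kill
$\cL=\{C\le T\mid M^C\ne0\}$\\
\textbf{for} each prime $P$ from Lemma~\ref{lem.primes}, applied to the center, with $D_P\ne1$\\
\> add to $\cL$ the preimages of the members of $\cL(N/D_P,M^{D_P})$\\
$\cK=\emptyset$\\
\textbf{for} each $\chi$ in the set $X$ of Lemma~\ref{lem.newton}\\
\> compute $H,d,Q^+,Q^-$ for $\chi$ by Lemma~\ref{lem.window}\\
\> $\cK=\cK\cup\cL(H,M_{[0,d]})\cup\cL(H,Q^+)\cup\cL(H,Q^-)$\\
\textbf{for} each $C\in\cK$ whose normalizer has infinite index\\
\> choose an epimorphism $\psi\colon N\to\BZ$ vanishing on the normalizer\\
\> compute $H,d,Q^+,Q^-$ for $\psi$ and set $[a,b]=[0,d]$\\
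\> \textbf{for} each $C'\in\cL(H,Q^+)\cup\cL(H,Q^-)$\\
\>\> \textbf{if} $gC'g^{-1}=C$ for some $g\in N$ \textbf{then} enlarge $[a,b]$ to contain $\psi(g)$\\
\> $\cL=\cL\cup\cL(H,M_{[a,b]})$\\
\textbf{return} $\cL$
\end{tabbing}
\hrule

\section{Applications to the Heisenberg Group}\label{sec.heis}

\subsection{The Newton Polygon of a Principal Action}

For a principal action of~$\Gamma$, mixing can often be decided by hand. Write
a nonzero $f\in\BZ\Gamma$ as $\sum f_{ij}(q)x^iy^j$. Its \emph{Newton polygon}
is the convex hull of the points $(i,j)$ with $f_{ij}\neq0$, and its
\emph{content} $c(f)$ is the greatest common divisor of the~$f_{ij}$ in
$\BZ[q^{\pm1}]$. Content is multiplicative, see \cite[Sec.~3]{LS}. Let $\BK$ be
an algebraic closure of~$\BQ(q)$, and let
$\BW=\BK\otimes_{\BZ[q^{\pm1}]}\BZ\Gamma$, which is a domain.

Call $u\in\Gamma$ \emph{primitive} if its image in $\Gamma/\la q\ra=\BZ^2$ is a
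primitive vector. In this case we choose $v\in\Gamma$ with $vu=quv$ and expand
\begin{equation}\label{eq.expand}
  f=\sum_{j=j_0}^{j_1}f_j(u)\,v^j,\qquad
  f_j\in\BZ[q^{\pm1},u^{\pm1}],\quad f_{j_0}f_{j_1}\neq0 .
\end{equation}
We set $f_j=0$ for all other~$j$. Roots of unity and rational powers of~$q$,
the two ingredients of the substitutions in~\cite{GK}, now appear as the
possible eigenvalues of~$u$.

\begin{theorem}\label{thm.principal}
The action $\alpha_f$ fails to be mixing if and only if one of the following
holds.
\begin{itemize}
\item[(a)] The content $c(f)$ vanishes at a root of unity.
\item[(b)] There are a primitive~$u$, an element $\lambda=\omega q^\beta$ with
$\omega$ a root of unity and $\beta\in\BQ$, an integer $b\ge0$, and
$a_0,\dots,a_b\in\BK$ with $a_0a_b\ne0$, such that
\begin{equation}\label{eq.system}
  \sum_{n=0}^ba_n\,f_{k-n}(q^n\lambda)=0\qquad\text{for all }k\in\BZ .
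\end{equation}
\end{itemize}
In case (b) we have
\begin{equation}\label{eq.edges}
  f_{j_0}(\lambda)=0\qquad\text{and}\qquad f_{j_1}(q^b\lambda)=0 .
\end{equation}
\end{theorem}
\begin{proof}
Write $f=c\tilde f$ with $c=c(f)$. The module $\BZ\Gamma/\BZ\Gamma f$ has the
submodule $\BZ\Gamma\tilde f/\BZ\Gamma f\cong\BZ\Gamma/\BZ\Gamma c$, with
quotient $\tilde M=\BZ\Gamma/\BZ\Gamma\tilde f$. Multiplication by~$c$ also
embeds $\tilde M$ into $\BZ\Gamma/\BZ\Gamma f$. Hence $\alpha_f$ is mixing if
and only if both $\alpha_c$ and $\alpha_{\tilde f}$ are. By
\cite[Prop.~4.2]{LS}, $\alpha_c$ fails to be mixing exactly in case~(a).

Since content is multiplicative, $\tilde M$ is torsion-free over
$\BZ[q^{\pm1}]$. So for $\gamma\in\Gamma$, the map $\gamma-1$ is injective
on~$\tilde M$ if and only if it is injective on
$\BK\otimes\tilde M=\BW/\BW f$. This holds for every central $\gamma\ne1$. A
noncentral element has the form $\gamma=q^eu^p$ with $u$ primitive and
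$p\ge1$, and
\[
  \gamma-1=q^e\prod_{\omega^p=1}\big(u-\omega q^{-e/p}\big).
\]
Conversely, every $u-\omega q^\beta$ is a factor of such a product. Thus
$\alpha_{\tilde f}$ fails to be mixing if and only if some $u-\lambda$ with
$\lambda=\omega q^\beta$ has a nonzero kernel on $\BW/\BW f$.

This means that $(u-\lambda)h=gf$ for some $g,h\in\BW$ with $h\notin\BW f$.
As $\BW$ is a domain, the last condition is equivalent to
$g\notin(u-\lambda)\BW$. So we are asking for a nonzero element~$g$ of the right
module $\BW/(u-\lambda)\BW$ with $gf=0$. The powers~$v^n$ form a $\BK$-basis of
this module, and
\[
  v^nf_j(u)v^j=f_j(q^nu)v^{n+j}\equiv f_j(q^n\lambda)v^{n+j}.
\]
For $g=\sum a_nv^n$, comparing coefficients in $gf=0$ gives the equations
$\sum_na_nf_{k-n}(q^n\lambda)=0$. After shifting the index~$n$ and multiplying
$\lambda$ by the corresponding power of~$q$, these become~\eqref{eq.system}.
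The equations for $k=j_0$ and $k=j_1+b$ give~\eqref{eq.edges}.
\end{proof}

Condition~\eqref{eq.edges} makes the test finite. Neither $f_{j_0}$ nor
$f_{j_1}$ can be a monomial in~$u$. Hence the Newton polygon has two sides
parallel to~$u$, or it is a segment parallel to~$u$. The proof shows that one
choice of $u$ and~$v$ for each such direction is enough. Then \eqref{eq.edges}
leaves finitely many pairs $(\lambda,b)$, and \eqref{eq.system} is a finite
linear system for each of them.

\begin{corollary}
Suppose that the Newton polygon of~$f$ is two-dimensional and has no pair of
parallel sides. Then $\alpha_f$ is mixing if and only if $c(f)$ does not vanish
at a root of unity.
\end{corollary}

\subsection{Examples}

Hayes' test \cite[Prop.~4.3(3)]{LS} sets $q=1$, and it is inconclusive when the
resulting commutative polynomial has a generalized cyclotomic factor. The
following examples include such cases.

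\begin{example}
The Harper operator $f=x+x^{-1}+y+y^{-1}$ specializes to
$(x+y)(1+x^{-1}y^{-1})$ at $q=1$. Its Newton polygon has two pairs of parallel
sides, and the corresponding expansions~\eqref{eq.expand} are
\begin{align*}
  f&=(1+u)\,v^{-1}+(1+q^{-1}u^{-1})\,v &&\text{for } (u,v)=(xy,\,y),\\
  f&=(1+q^{-1}u)\,v^{-1}+(1+u^{-1})\,v &&\text{for } (u,v)=(x^{-1}y,\,x^{-1}).
\end{align*}
In both cases \eqref{eq.edges} forces $b=-1$, which is not allowed. Hence
$\alpha_f$ is mixing.
\end{example}

\begin{example}
For $e\in\BZ[q^{\pm1}]$ consider
\[
  f=1-x+e\,y+(x-q)\,y^2 ,
\]
whose Newton polygon is a rectangle. For $(u,v)=(x,y)$,
condition~\eqref{eq.edges} gives $\lambda=1$ and $b=1$. The
system~\eqref{eq.system} reduces to
\[
  e\,a_0+(1-q)\,a_1=0,\qquad (1-q)\,a_0+e\,a_1=0,
\]
and it has a nonzero solution exactly when $e=\pm(q-1)$. For
$(u,v)=(y,x^{-1})$ we have
\[
  f=(q^{-2}u^2-1)\,v^{-1}+(1+eu-qu^2).
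\]
Here \eqref{eq.edges} gives $\lambda=\pm q$ and $e=\pm(q^{b+2}-q^{-b-1})$. For
these values, \eqref{eq.system} is a first-order recurrence whose solution
terminates at $n=b$. Altogether, $\alpha_f$ fails to be mixing if and only if
\[
  e=\pm\big(q^{k+1}-q^{-k}\big)\qquad\text{for some integer }k\ge0 .
\]
\end{example}

\end{document}
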